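\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On Widom's eigenvalue formula for subexponential symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Widom's formula identifies the eigenvalues of a convolution operator on a bounded set, up to a factor $1+o(1)$, with the rearranged values of its symbol. It is known for symbols of power-like decay. We prove it on Lipschitz domains in $\R^d$, $d\geq1$, for all decreasing radial symbols with $K(r+\sqrt r)/K(r)\to1$, and we show that this condition is necessary when $K$ is log-convex. For symbols such as $\exp(-|\xi|^\alpha)$, $0<\alpha<1$, we also find the second term of the eigenvalue counting function, which is an explicit multiple of the surface area. For these symbols the formula holds if $\alpha<1/2$, is off by an explicit constant factor if $\alpha=1/2$, and is off by an unbounded factor if $\alpha>1/2$.

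\bigskip
\noindent
2020 {\it MS Classification}: 45C05, 47B35, 35P20, 60G15.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{Motivation, basic definition and previous results}
In 1963 Widom \cite{W63} found the asymptotics of the eigenvalues $\lambda_1\geq\lambda_2\geq\dots$ of the operator
$$
T=V^{1/2}K(D)V^{1/2}\quad\text{on } L^2(\Omega),
$$
where $\Omega\subset\R^d$ is bounded, $V$ is a weight and $K(D)$ is the Fourier multiplier with symbol $K$. For a radial symbol $K(\xi)=K(|\xi|)$ his result reads as follows. Put
$$
M(\lambda)=(2\pi)^{-d}\big|\{(x,\xi)\in\Omega\times\R^d: V(x)K(\xi)>\lambda\}\big|,\qquad
\Phi_n=\sup\{\lambda: M(\lambda)\geq n\}.
$$
If $K(R)=o(K(r))$ whenever $r=o(R)$, and
\begin{equation}\label{eq:widomcond}
K(r+o(r))\sim K(r),\qquad r\to\infty,
\end{equation}
then
\begin{equation}\label{eq:widom}
\lambda_n\sim\Phi_n,\qquad n\to\infty.
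\end{equation}
For $V\equiv1$ and a continuous decreasing $K$ this says that $\lambda_n\sim K(r_n)$, where
$$
r_n=(n/c_\Omega)^{1/d},\qquad c_\Omega=(2\pi)^{-d}|\Omega|\,|B(0,1)|.
$$

Condition \eqref{eq:widomcond} allows at most polynomial decay of $K$, so it excludes every infinitely smooth kernel. In the sequel \cite{W64} Widom treated rapidly decaying symbols on an interval, with $V\equiv1$. For regular symbols with $\log K(r)=o(r)$ he obtained
\begin{equation}\label{eq:widom64}
\lambda_n\sim K\big((1+o(1))r_n\big);
\end{equation}
see also \cite[Section 4]{KN}. For $K(r)=\exp(-r^\alpha)$ this determines only the leading term of $\log\lambda_n$. The two papers leave open whether the $o(1)$ in \eqref{eq:widom64} can be removed, and more generally how fast $K$ may decay before \eqref{eq:widom} fails. We have found no answer in the literature, even for an interval.

The goal of this paper is to answer this question in every dimension (Theorem \ref{th:main}) and to compute the correction that destroys \eqref{eq:widom} (Theorem \ref{th:two}). Throughout, $\Omega$ is a bounded open set with Lipschitz boundary, and $|\partial\Omega|$ is its surface area, or the number of endpoints if $d=1$. A \emph{weight} is a continuous function $V:\overline\Omega\to(0,\infty)$. A \emph{profile} is a continuous non-increasing function $K:[0,\infty)\to(0,\infty)$ that tends to $0$ at infinity. We write $\omega=-\log K$.

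\begin{definition}[\textbf{Square-root insensitive profiles}]
A profile $K$ is called \emph{square-root insensitive} if
$$
\lim_{r\to\infty}\frac{K(r+\sqrt r)}{K(r)}=1.
$$
\end{definition}

This notion comes from the theory of subexponential distributions, where it governs reduced load approximations for queues; see Asmussen, Kl\"uppelberg and Sigman \cite{AKS} and Jelenkovi\'c, Mom\v{c}ilovi\'c and Zwart \cite{JMZ}.

The study of the eigenvalues of $T$ goes back to Kac \cite{Kac} and Rosenblatt \cite{Ros}, and the power-like case was developed much further by Birman and Solomyak \cite{BS}. If $K$ is integrable, the $\lambda_n$ are the Karhunen--Lo\`eve eigenvalues of a weighted stationary Gaussian field. They determine its $L^2$ small ball probabilities; see the survey by Nazarov and Petrova \cite{NP}. For smooth covariances Nazarov \cite{N} and Karol' and Nazarov \cite{KN} worked with the leading term of the counting function, on intervals and for tensor products. Formula \eqref{eq:widom} is also a standard tool for Gaussian process regression, where its restriction to slowly decaying spectra is pointed out in \cite[Appendix D.3]{BRW}. Recently Janz, Akhavan and Tsybakov \cite{JAT} determined, up to constant factors, the maximal effective dimension and information gain for stretched exponential spectra.

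Surface terms are classical in a different problem, in which the symbol is fixed and the domain is dilated; see Widom \cite{W60}, Landau and Widom \cite{LW} and Sobolev \cite{Sob}. For indicator symbols, Kulikov and Dam Larsen \cite{KDL} have obtained bounds that are uniform down to exponentially small eigenvalues. In our problem the operator is fixed, and the surface term depends on the whole profile below the eigenvalue level.

\subsection*{Presentation of the results and further discussion}
Our first theorem gives the range of validity of Widom's formula.

\begin{theorem}\label{th:main}
Let $d\geq1$ and let $K$ be a profile. Consider the following statements.
\begin{itemize}
\item[(a)] $K$ is square-root insensitive.
\item[(b)] For every $\Omega$ and every weight $V$ we have $\lambda_n\sim\Phi_n$.
\item[(c)] For some $\Omega$ and $V\equiv1$ we have $\lambda_n\sim K(r_n)$.
\end{itemize}
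Then \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)}. If $\log K$ is convex on some half-line $[r_0,\infty)$, then the three statements are equivalent.
\end{theorem}

The obstruction comes from the boundary. To describe it, write $\xi=(\xi',\xi_d)$ and set
\begin{equation}\label{eq:b}
b(\varphi)=\frac{2}{(2\pi)^{d+1}}\int_{|\xi|<1}\varphi(|\xi|)\,\frac{\sqrt{1-|\xi'|^2}}{1-|\xi|^2}\,d\xi .
\end{equation}
Let $b_\alpha\in(0,\infty)$ be the value of \eqref{eq:b} for $\varphi(u)=1-u^\alpha$, and let $N(\lambda)=\#\{n:\lambda_n>\lambda\}$.

\begin{theorem}\label{th:two}
Let $V\equiv1$ and let $K=e^{-\omega}$ be a profile such that $\omega$ is $C^1$ near infinity and
$$
\frac{r\omega'(r)}{\omega(r)}\to\alpha\in(0,1],\qquad \frac{\omega(r)}{r}\to0,\qquad r\to\infty.
$$
Then
\begin{equation}\label{eq:two}
N(K(r))=c_\Omega r^d+\big(b_\alpha|\partial\Omega|+o(1)\big)\,r^{d-1}\omega(r),\qquad r\to\infty,
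\end{equation}
and
\begin{equation}\label{eq:ratio}
\log\frac{\lambda_n}{K(r_n)}\sim\frac{\alpha\, b_\alpha|\partial\Omega|}{d\,c_\Omega}\,\frac{\omega(r_n)^2}{r_n},\qquad n\to\infty.
\end{equation}
\end{theorem}

The second term in \eqref{eq:two} is much larger than $r^{d-1}$. Accordingly, no assumption on periodic billiard trajectories is needed. The following special case is immediate.

\begin{corollary}\label{cor:weibull}
Let $V\equiv1$ and $K(r)=\exp(-ar^\alpha)$, with $a>0$ and $0<\alpha<1$. Then
$$
\lim_{n\to\infty}\frac{\lambda_n}{K(r_n)}=
\begin{cases}
1,&\alpha<1/2,\\
\exp\big(a^2b_{1/2}|\partial\Omega|/(2dc_\Omega)\big),&\alpha=1/2,\\
\infty,&\alpha>1/2.
\end{cases}
$$
\end{corollary}

In Section \ref{sec:appl} we extend \eqref{eq:widom64} to all dimensions with no regularity assumption on $\omega$, and we obtain two-term formulas for the effective dimension and the information gain.

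\begin{remark}
Widom's theorem also admits non-radial symbols and weights that vanish, and we do not treat these. We prove the necessity of (a) only under log-convexity, and Theorem \ref{th:two} does not cover exponential or faster decay.
\end{remark}

The proof starts from the fact, familiar in Gaussian process regression \cite{RW}, that a smoothed counting function is the integral of a posterior variance. We show that discarding distant observations costs no more than replacing the symbol $W$ by a convolution $W*G$ (Lemma \ref{lem:loc}). We estimate $W*G$ as one does for convolution equivalent densities, by separating small shifts from a uniformly negligible far part; see Kl\"uppelberg \cite{Kl} and, in $\R^d$, Kaleta and Ponikowski \cite{KP}. The function $G$ is built from convolution powers of a bump, as are the Ehrenpreis--H\"ormander cut-offs \cite[Chapter 1]{Hor}. The comparison with tangent half-spaces follows a scheme used for the Laplacian by Brown \cite{Br} and by Frank and Larson \cite{FL}. Finally, we remove the smoothing by showing that the Weyl remainder is almost monotone (Lemma \ref{lem:mono}).

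\section{Proof of the main results}

We write $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $e_\xi(x)=e^{ix\cdot\xi}$. When the symbol or the weight varies, we use the notation $N(\lambda;S,V)$, $M(\lambda;S,V)$ and $\lambda_n(S)$, and we omit $V$ if $V\equiv1$. The number $N(\lambda;S,V)$ is the largest dimension of a subspace of $L^2(\Omega)$ on which $\langle S(D)u,u\rangle>\lambda\int|u|^2/V$ for $u\neq0$. It is therefore increasing in $S$ and in $V$, and
\begin{equation}\label{eq:kyfan}
N(\lambda+\mu;S_1+S_2,V)\leq N(\lambda;S_1,V)+N(\mu;S_2,V).
\end{equation}
We will often use the bound $|\{x\in\Omega:\dist(x,\partial\Omega)<\rho\}|\leq C\rho$, $\rho>0$.

\subsection{Model symbols}
Fix $\varphi:[0,\infty)\to\R$ and $0<c_1\leq c_2$ such that
\begin{equation}\label{eq:phi}
\varphi(1)=0,\qquad c_1(v-u)\leq\varphi(u)-\varphi(v)\leq c_2(v-u),\quad 0\leq u\leq v.
\end{equation}
Let $r\to\infty$ along any sequence, and let $\tau=\tau(r)$ satisfy
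\begin{equation}\label{eq:tau}
\delta:=\tau/r\to0,\qquad \tau/\log^2r\to\infty.
\end{equation}
Define
$$
W_t(\xi)=\exp\big(t+\tau\varphi(|\xi|/r)\big),\qquad W=W_0,\qquad \Lambda(s)=\frac{e^s}{1+e^s}.
$$
The length $\delta$ will be the width of the boundary layer. Note that $\log W_t$ is Lipschitz with constant $c_2\delta$. In this subsection all estimates are for large $r$, and the constants may depend on $\Omega$ and $\varphi$. Both theorems will be deduced from the next result.

\begin{proposition}\label{prop:model}
Uniformly in $|t|\leq1$,
$$
N(e^{-t};W)=M(e^{-t};W)+\big(b(\varphi)|\partial\Omega|+o(1)\big)r^{d-1}\tau.
$$
\end{proposition}

For a bounded, integrable, even symbol $S\geq0$ and a measurable set $E\subset\R^d$, put
\begin{equation}\label{eq:k}
k_E^S(x)=\inf_{u\in L^2(E)}(2\pi)^{-d}\int\Big(S(\xi)\,|e^{-ix\cdot\xi}-\widehat u(\xi)|^2+|\widehat u(\xi)|^2\Big)d\xi .
\end{equation}
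This is the posterior variance at $x$ of a Gaussian field observed on $E$ in white noise. It decreases in $E$ and increases in $S$. Let $T_E$ be the compression of $S(D)$ to $L^2(E)$, let $w$ be the convolution kernel of $S(D)$, and let $w_x=\I_E\,w(\cdot-x)$. Minimizing the quadratic form gives $k_E^S(x)=w(0)-\langle(1+T_E)^{-1}w_x,w_x\rangle$. For bounded $E$ it follows that
\begin{equation}\label{eq:trace}
\int_Ek_E^S(x)\,dx=\tr T_E-\tr\frac{T_E^2}{1+T_E}=\tr\frac{T_E}{1+T_E}.
\end{equation}
We abbreviate $k_E^{W_t}$ to $k_E^t$. For $E=\R^d$ this function is the constant
$$
\bar k(t)=(2\pi)^{-d}\int\Lambda\big(t+\tau\varphi(|\xi|/r)\big)d\xi.
$$
For $|t|\leq2\tau$, polar coordinates and \eqref{eq:phi} give
\begin{equation}\label{eq:basic}
\bar k(t)\leq Cr^d,\qquad 0\leq\bar k'(t)\leq Cr^d/\tau,\qquad \|W_t\|_\infty+r^{-d}\|W_t\|_1\leq Ce^{t+c_2\tau}.
\end{equation}

We need a bump function. Let $\psi\geq0$ be even and supported in $B(0,1)$, with $\int\psi=1$ and
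$$
0\leq\widehat\psi(\zeta)\leq C\exp(-2|\zeta|^{2/3}).
$$
The convolution square of an even bump of Gevrey order $4/3$ has these properties. Put
$$
C_0=2c_2+6,\qquad \theta(\zeta)=C_0\tau\min(|\zeta|/r,1).
$$
Since $\min(s,1)\leq s^{2/3}$, we have
\begin{equation}\label{eq:theta}
\theta(\nu X/\rho)\leq\tfrac12\nu|X|^{2/3},\quad X\in\R^d,\qquad\text{whenever }\ \nu\geq(2C_0)^3\tau(\delta/\rho)^2.
\end{equation}

\begin{lemma}\label{lem:loc}
There are constants $C_1$ and $L_0$ with the following property. If $\rho\geq L_0\delta$, then
$$
t_\rho:=C_1\big(\tau(\delta/\rho)^3+\delta/\rho\big)\leq\tau,
$$
and for all $E$, all $x$ and all $|t|\leq\tau$,
$$
k^t_{E\cap B(x,\rho)}(x)\leq k_E^{t+t_\rho}(x)+e^{-\tau}.
$$
\end{lemma}

\begin{proof}
We may take $x=0$. Let $\nu=\lceil(2C_0)^3\tau(\delta/\rho)^2\rceil$, and let $G$ be the probability density proportional to $\widehat\psi(\rho\zeta/\nu)^\nu$. The function $g(y)=\int e^{iy\cdot\zeta}G(\zeta)\,d\zeta$ is bounded and supported in $B(0,\rho)$. If $u\in L^2(E)$, then $gu\in L^2(E\cap B(0,\rho))$, and
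$$
\widehat{gu}=G*\widehat u,\qquad 1-\widehat{gu}=G*(1-\widehat u).
$$
By Jensen's inequality and the evenness of $G$,
$$
\int\big(W_t|1-\widehat{gu}|^2+|\widehat{gu}|^2\big)\leq\int\big((W_t*G)|1-\widehat u|^2+|\widehat u|^2\big).
$$
Hence
\begin{equation}\label{eq:jensen}
k^t_{E\cap B(0,\rho)}(0)\leq k_E^{W_t*G}(0).
\end{equation}

We next estimate $\int e^\theta G$. Let $\zeta$ have density $G$ and put $X=\rho\zeta/\nu$. Since $\widehat\psi(X)\geq1-|X|$, we have $\int\widehat\psi^\nu\geq c\nu^{-d}$, so the density of $X$ is at most $C\nu^d\widehat\psi^\nu$. Choose $A\geq1$ such that $\widehat\psi(X)\leq\exp(-|X|^{2/3})$ for $|X|\geq A$. With $q=C_0\delta\nu/\rho$ we have $\theta(\zeta)\leq q|X|$. On $\{|X|>A\}$ we use $e^\theta-1\leq\theta e^\theta$ and \eqref{eq:theta}. This yields
$$
\int e^\theta G\leq e^{Aq}+Cq\,\nu^d\int_{|X|>A}|X|\,e^{-\nu|X|^{2/3}/2}\,dX\leq e^{Aq}+C'q\leq e^{(A+C')q},
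$$
with $C'$ independent of $\nu$. Thus $\int e^\theta G\leq e^{t_\rho}$ for a suitable $C_1$. Choose $L_0$ so that $t_\rho\leq\tau$ for $\rho\geq L_0\delta$.

For $|\zeta|\leq r$ we have $W_t(\xi-\zeta)\leq e^{\theta(\zeta)}W_t(\xi)$, while $\int_{|\zeta|>r}G\leq e^{t_\rho-C_0\tau}$. Therefore, by \eqref{eq:basic},
$$
W_t*G\leq W_{t+t_\rho}+Z,\qquad \|Z\|_\infty+r^{-d}\|Z\|_1\leq Ce^{(c_2+2-C_0)\tau},
$$
where $Z=W_t*(G\I_{\{|\zeta|>r\}})$. The inequality $|1-\widehat u|^2\leq2+2|\widehat u|^2$ shows that
$$
k_E^{S+Z}\leq(1+2\|Z\|_\infty)k_E^S+2\|Z\|_1 .
$$
Also $k_E^{t+t_\rho}\leq\|W_{t+t_\rho}\|_1\leq Cr^de^{(c_2+2)\tau}$. The total error is thus at most $Cr^de^{-2\tau}\leq e^{-\tau}$, and the lemma follows from \eqref{eq:jensen}.
\end{proof}

In the next three lemmas $t=t(r)$ is any sequence with $t=o(\tau)$.

\begin{lemma}\label{lem:box}
Let $Q$ be a rectangular box, in any position, with sides at most $A\delta$, where $A\geq1$ is fixed. Then for every measurable $E$,
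$$
\int_{E\cap Q}k_E^t\leq C_A\tau^d .
$$
If moreover one side is at most $\eps\delta$, where $\eps>0$ is small and fixed, then the bound improves to $C_A\tau^d/\log(1/\eps)$.
\end{lemma}

\begin{proof}
On $E\cap Q$ we have $k_E^t\leq k^t_{E\cap Q}$, and the eigenvalues increase with the domain. By \eqref{eq:trace} it suffices to estimate $\tr T_Q(1+T_Q)^{-1}$ for the symbol $W_t$. We may assume that $Q$ is centred at $0$ and has sides $\ell_i$ parallel to the axes.

Let $\mathcal P$ be the space of polynomials of degree less than $n_i$ in $x_i$, for each $i$. For $|\xi|\leq2r$, the Taylor polynomial of $e^{ix_i\xi_i}$ of degree $n_i-1$ has error at most $(er\ell_i/n_i)^{n_i}$ on $Q$. This is at most $e^{-C_0\tau}$ if $n_i=\lceil C'_A\tau\rceil$ with $C'_A$ large. For the short side it is enough to take $n_i=\lceil2C_0\tau/\log(1/\eps)\rceil$, because then $er\ell_i/n_i\leq\sqrt\eps$. Splitting the trace over $\mathcal P$ and its orthogonal complement, we get
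\begin{align*}
\tr\frac{T_Q}{1+T_Q}&\leq\dim\mathcal P+(2\pi)^{-d}\int W_t(\xi)\dist_{L^2(Q)}(e_\xi,\mathcal P)^2\,d\xi\\
&\leq\prod_in_i+C|Q|\Big(e^{-2C_0\tau}\|W_t\|_1+\int_{|\xi|>2r}W_t\Big).
\end{align*}
The last term tends to $0$ by \eqref{eq:phi}, \eqref{eq:tau} and \eqref{eq:basic}.
\end{proof}

Let $H$ be a half-space, and let $x\in H$ be at distance $z$ from $\partial H$. Put $f_t(z)=k_H^t(x)-\bar k(t)\geq0$.

\begin{lemma}\label{lem:half}
For $z>0$ and every small fixed $\eps>0$,
$$
\int_0^\infty f_t=\big(b(\varphi)+o(1)\big)r^d\delta,\qquad
f_t(z)\leq\frac{Cr^d\delta^2}{z^2},\qquad
\int_0^{\eps\delta}f_t\leq\frac{Cr^d\delta}{\log(1/\eps)}.
$$
\end{lemma}

\begin{proof}
The third estimate is Lemma \ref{lem:box} for a box with one face on $\partial H$.

For the other two, take $x=0$ and $H=\{x_d>-z\}$, and write $\xi=(\eta,p)\in\R^{d-1}\times\R$. Put
$$
a=1+W_t,\qquad U=\log a,\qquad m=W_t/a.
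$$
The integrand in \eqref{eq:k} equals $m+a|\widehat u-m|^2$. After a Fourier transform in the tangential variables the minimization decouples, so we fix $\eta$ and use Wiener--Hopf factorization in $p$.

As a function of $p$, $U$ belongs to $H^1(\R)$. Its inverse Fourier transform $\check U$ is therefore in $L^1\cap L^2$. Let $\log h$ be the Fourier transform of $\I_{(0,\infty)}\check U$. Then $|h|^2=a$, and $h-1$ and $1/h-1$ are transforms of functions in $L^1\cap L^2$ supported on $[0,\infty)$. Write $1/h-1=\widehat v$. We have
$$
a|\widehat u-m|^2=\big|h\widehat u-(h-1)+\overline{\widehat v}\,\big|^2 .
$$
As $u$ runs over $L^2(-z,\infty)$, the function $h\widehat u-(h-1)$ runs over the transforms of all of $L^2(-z,\infty)$. Since $\overline{\widehat v}$ is the transform of $\overline{v(-y)}$, Plancherel's theorem gives
\begin{equation}\label{eq:WH}
f_t(z)=(2\pi)^{1-d}\int d\eta\int_z^\infty|v(y)|^2\,dy .
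\end{equation}
Now $|h|\geq1$, so
$$
2\pi\int y^2|v|^2\,dy=\int|(1/h)'|^2\,dp\leq\int|\partial_pU|^2\,dp .
$$
Because $|\partial_pU|\leq c_2\delta m$, the second estimate follows from \eqref{eq:WH} and \eqref{eq:basic}.

Next, $\operatorname{Re}\,(i(\log h)')=\frac12|D_p|U$ and
$$
(1/h)'(1/\overline h-1)=m\,(\log h)'-(\log h+1/h)'.
$$
The last derivative integrates to $0$. Hence
$$
\int_0^\infty y|v|^2\,dy=\frac1{2\pi}\operatorname{Re}\int i(1/h)'(1/\overline h-1)\,dp=\frac1{4\pi}\int m\,|D_p|U\,dp .
$$
We insert this in \eqref{eq:WH}, use the Gagliardo form of $|D_p|$, and rescale $\xi$ by $r$. With $U_r(\xi)=U(r\xi)/\tau$ and $m_r(\xi)=m(r\xi)$ we obtain
\begin{equation}\label{eq:gag}
\frac1{r^d\delta}\int_0^\infty f_t=\frac{(2\pi)^{1-d}}{8\pi^2}\iiint\frac{\big(U_r(\eta,p)-U_r(\eta,q)\big)\big(m_r(\eta,p)-m_r(\eta,q)\big)}{(p-q)^2}\,dp\,dq\,d\eta .
\end{equation}

The functions $U_r$ are uniformly bounded and uniformly Lipschitz, and they converge to $\max(\varphi(|\xi|),0)$. Moreover $m_r(\xi)\leq Ce^{-|\xi|}$, and $m_r\to\I_{B(0,1)}$ almost everywhere. The total variation of $m_r(\eta,\cdot)$ is $2m_r(\eta,0)$. Consequently the region $|p-q|<\eps'$ contributes $O(\eps')$ to \eqref{eq:gag}, uniformly in $r$. Outside this region dominated convergence applies.

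Let $\ell=\sqrt{1-|\eta|^2}$. For $|p|<\ell$ we have $\int_{|q|>\ell}(p-q)^{-2}dq=2\ell/(\ell^2-p^2)$. So the triple integral converges to
$$
4\int_{|\xi|<1}\varphi(|\xi|)\frac{\sqrt{1-|\eta|^2}}{1-|\xi|^2}\,d\xi ,
$$
and the right-hand side of \eqref{eq:gag} converges to $b(\varphi)$.
\end{proof}

Let $\mu_j=\lambda_j(W)$ and $\mathcal D(t)=\sum_j\Lambda(t+\log\mu_j)$. By \eqref{eq:trace}, $\mathcal D(t)=\int_\Omega k^t_\Omega$.

\begin{lemma}\label{lem:trace}
We have $\mathcal D(t)=|\Omega|\,\bar k(t)+\big(b(\varphi)|\partial\Omega|+o(1)\big)r^{d-1}\tau$.
\end{lemma}

\begin{proof}
Write $b=b(\varphi)$ and $F=k_\Omega^t-\bar k(t)\geq0$. We have to evaluate $\int_\Omega F$.

\smallskip\noindent\emph{Step 1: the interior.}
Let $x\in\Omega$ and $\rho=\dist(x,\partial\Omega)\geq L_0\delta$. Lemma \ref{lem:loc} with $E=\R^d$, together with \eqref{eq:basic}, gives
$$
F(x)\leq\bar k(t+t_\rho)-\bar k(t)+e^{-\tau}\leq Cr^d\big((\delta/\rho)^3+(r\rho)^{-1}\big)+e^{-\tau}.
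$$
Hence, for $L\geq L_0$,
\begin{equation}\label{eq:interior}
\int_{\Omega\cap\{\dist(x,\partial\Omega)\geq L\delta\}}F\leq Cr^{d-1}\big(\tau L^{-2}+\log r\big).
\end{equation}

\smallskip\noindent\emph{Step 2: one boundary cell.}
Fix a large $L$, and a chart in which $\Omega$ is the region above the graph of a Lipschitz function $\gamma$. For $y\in\R^{d-1}$ put
$$
Z(y)=\big\{(y',x_d):\ y'\in y+[0,\delta]^{d-1},\ 0<x_d-\gamma(y')<L\delta\big\},\qquad I(y)=\tau^{-d}\int_{Z(y)}F .
$$
By Lemma \ref{lem:box}, $0\leq I(y)\leq C_L$. Suppose that $\gamma$ is differentiable at $y$, and let $J=\sqrt{1+|\nabla\gamma(y)|^2}$. We claim that
\begin{equation}\label{eq:cell}
bJ-C/L\leq\liminf I(y)\leq\limsup I(y)\leq bJ .
\end{equation}

Let $z(x)$ be the signed distance from $x$ to the tangent plane at $x_0=(y,\gamma(y))$, positive on the side of $\Omega$. Choose $\Gamma=\Gamma(r)\to\infty$ so slowly that $\Gamma\delta\to0$ and $\partial\Omega\cap B(x_0,2\Gamma\delta)$ lies within distance $o(\delta)$ of this plane. For a small fixed $\eps>0$ and large $r$, we have
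$$
\{z>\eps\delta\}\subset\Omega\subset\{z>-\eps\delta\}\qquad\text{inside }B(x_0,2\Gamma\delta).
$$
Put $t'=t_{\Gamma\delta}$, so that $t'=o(\tau)$. Let $x\in Z(y)$ with $z(x)>\eps\delta$, and let $B=B(x,\Gamma\delta)$. Two applications of Lemma \ref{lem:loc} give
\begin{align*}
k^t_\Omega(x)&\leq k^t_{\{z>\eps\delta\}\cap B}(x)\leq k^{t+t'}_{\{z>\eps\delta\}}(x)+e^{-\tau},\\
k^{t-t'}_{\{z>-\eps\delta\}}(x)&\leq k^{t-t'}_{\Omega\cap B}(x)\leq k^t_\Omega(x)+e^{-\tau}.
\end{align*}
By \eqref{eq:basic} this means that, uniformly for such $x$,
$$
f_{t-t'}(z(x)+\eps\delta)-o(r^d)\leq F(x)\leq f_{t+t'}(z(x)-\eps\delta)+o(r^d).
$$

Along vertical lines $dx_d=J\,dz$, and $r^d\delta^d=\tau^d$. The set $Z(y)\cap\{z\leq\eps\delta\}$ lies in a box of thickness $2\eps\delta$ with sides at most $C_L\delta$. Lemmas \ref{lem:box} and \ref{lem:half} therefore give
$$
\limsup I(y)\leq bJ+C_L/\log(1/\eps).
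$$
On the other hand, $Z(y)$ contains all points over $y+[0,\delta]^{d-1}$ with $\eps\delta<z<L\delta/(2J)$. By Lemma \ref{lem:half},
$$
\liminf I(y)\geq\liminf\frac{J}{r^d\delta}\int_{2\eps\delta}^{L\delta/(2J)}f_{t-t'}\geq bJ-\frac C{\log(1/\eps)}-\frac CL .
$$
Letting $\eps\to0$ proves \eqref{eq:cell}.

\smallskip\noindent\emph{Step 3: summation.}
Take finitely many continuous functions $\vartheta_j\geq0$, each compactly supported in a chart, whose sum is $1$ near $\partial\Omega$. In the $j$-th chart let $Y_j=\{0<x_d-\gamma_j(y)<L\delta\}$. The points of $\Omega\cap\operatorname{supp}\vartheta_j$ outside $Y_j$ are at distance at least $cL\delta$ from $\partial\Omega$. By \eqref{eq:interior},
$$
\int_\Omega F=\sum_j\int_{Y_j}\vartheta_jF+O\big(r^{d-1}(\tau L^{-2}+\log r)\big).
$$
Fubini's theorem and the bound $I\leq C_L$ give
$$
\frac1{r^{d-1}\tau}\int_{Y_j}\vartheta_jF=\int\vartheta_j(y,\gamma_j(y))\,I(y)\,dy+o(1).
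$$
By Rademacher's theorem, \eqref{eq:cell} holds for almost every $y$. Since $J\,dy$ is the surface measure, Fatou's lemma, applied to $I$ and to $C_L-I$, shows that every limit point of $(r^{d-1}\tau)^{-1}\int_\Omega F$ is within $C/L$ of $b|\partial\Omega|$. It remains to let $L\to\infty$. For $d=1$ the variable $y$ is absent and the argument is the same.
\end{proof}

Lemma \ref{lem:trace} describes an average of the remainder
$$
\mathcal E(t)=N(e^{-t};W)-M(e^{-t};W).
$$
When $\tau\leq\sqrt r$, the main term varies over the averaging window by at least the order of the surface term. The monotonicity of $N$ alone therefore does not remove the average. The next lemma does.

\begin{lemma}\label{lem:mono}
If $-5\log r\leq t_1<t_2\leq5\log r$, then
$$
\mathcal E(t_2)\geq\mathcal E(t_1)-Cr^{d-1}\sqrt\tau\,\log r .
$$
\end{lemma}

\begin{proof}
Let $T$ be the compression of $W(D)$ to $L^2(\Omega)$, and let $\Pi$ be its spectral projection for $(e^{-t_2},e^{-t_1}]$. The set $\Sigma=\{e^{-t_2}<W\leq e^{-t_1}\}$ is an annulus with radii $(1+o(1))r$ and width at most $C\delta^{-1}\log r$. Since
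$$
\tr\Pi=(2\pi)^{-d}\int\|\Pi\I_\Omega e_\xi\|^2d\xi\geq(2\pi)^{-d}\int_\Sigma\big(|\Omega|-\|(1-\Pi)\I_\Omega e_\xi\|^2\big)d\xi,
$$
it suffices to prove that
\begin{equation}\label{eq:need}
\int_\Sigma\|(1-\Pi)\I_\Omega e_\xi\|^2d\xi\leq Cr^{d-1}\sqrt\tau\,\log r .
\end{equation}

Fix $\xi$ in the interior of $\Sigma$, at distance $s$ from $\partial\Sigma$. Put
$$
\mu=W(\xi),\qquad \rho_0=(2C_0)^{3/2}\delta\sqrt\tau,\qquad \rho=\max(\rho_0,1/s).
$$
Let $\chi_1=\min\big(1,(\dist(\cdot,\Omega^c)/\rho-1)_+\big)$ and $\chi=\chi_1*\rho^{-d}\psi(\cdot/\rho)$. Then $\chi\in L^2(\Omega)$, $\|\I_\Omega-\chi\|^2\leq C\rho$ and $\|\nabla\chi_1\|^2\leq C/\rho$. Set $u=\chi e_\xi$.

The operator $Y=(T+\mu)^{-1}\I_\Omega(W(D)+\mu)^{1/2}$ satisfies $YY^*=(T+\mu)^{-1}\leq1/\mu$. Writing $q(\zeta)=W(\xi+\zeta)/W(\xi)$, we deduce that
$$
\Big\|\frac{T-\mu}{T+\mu}\,u\Big\|^2\leq\frac1\mu\Big\|\frac{W(D)-\mu}{(W(D)+\mu)^{1/2}}\,u\Big\|^2=(2\pi)^{-d}\int\frac{(q-1)^2}{q+1}\,|\widehat\chi_1(\zeta)|^2\,\widehat\psi(\rho\zeta)^2\,d\zeta .
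$$
Here
$$
\frac{(q-1)^2}{q+1}\leq(\log q)^2\max(q,1)\leq(c_2\delta|\zeta|)^2e^{\theta(\zeta)};
$$
for $|\zeta|>r$ we used $q\leq r^5e^{c_2\tau}$. By \eqref{eq:theta} with $\nu=1$, the function $e^{\theta(\zeta)}\widehat\psi(\rho\zeta)^2$ is bounded by a constant. The integral is thus at most $C\delta^2\|\nabla\chi_1\|^2\leq C\delta^2/\rho$.

Every eigenvalue $\mu_j$ outside $(e^{-t_2},e^{-t_1}]$ satisfies $|\log(\mu_j/\mu)|\geq c_1\delta s$, and hence $|\mu_j-\mu|/(\mu_j+\mu)\geq c\min(\delta s,1)$. Therefore
$$
\|(1-\Pi)\I_\Omega e_\xi\|^2\leq C\Big(\rho+\frac{\delta^2+s^{-2}}\rho\Big)\leq C\Big(\rho_0+\frac1s\Big).
$$
The left-hand side is also at most $|\Omega|$. Integration over $\Sigma$ gives the bound $Cr^{d-1}(\rho_0\delta^{-1}+1)\log r$, which proves \eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
By Fubini's theorem,
$$
\mathcal D(t)=\int_\R N(e^{s-t};W)\Lambda'(s)\,ds,\qquad |\Omega|\,\bar k(t)=\int_\R M(e^{s-t};W)\Lambda'(s)\,ds .
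$$
Put $\ell=2\log r$ and let $|t|\leq\ell+1$. Lemma \ref{lem:trace} holds for every sequence $t=o(\tau)$, so it holds uniformly for $|t|\leq5\log r$. In particular $N(e^{-t};W)\leq2\mathcal D(t)\leq Cr^d$. The part $s>\ell$ of the first integral is therefore $O(e^{-\ell}r^d)$. The part $s<-\ell$ equals
$$
\sum_j\Lambda\big(\min(-\ell,t+\log\mu_j)\big)\leq2e^{-\ell}\mathcal D(t+\ell)=O(e^{-\ell}r^d).
$$
The same bounds hold for the second integral. Hence, uniformly for $|t|\leq\ell+1$,
$$
\int_{-\ell}^{\ell}\mathcal E(t-s)\Lambda'(s)\,ds=\big(b(\varphi)|\partial\Omega|+o(1)\big)r^{d-1}\tau .
$$

Let $|t_0|\leq1$. By Lemma \ref{lem:mono} and \eqref{eq:tau}, for $|s|\leq\ell$ we have
$$
\mathcal E(t_0-\ell-s)-o(r^{d-1}\tau)\leq\mathcal E(t_0)\leq\mathcal E(t_0+\ell-s)+o(r^{d-1}\tau).
$$
We integrate this against $\Lambda'$ over $[-\ell,\ell]$. Since $\int_{-\ell}^\ell\Lambda'=1-O(r^{-2})$ and $\mathcal E(t_0)=O(r^d)$, the proposition follows.
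\end{proof}

\subsection{General symbols}
We can now prove the two-term formula.

\begin{proof}[Proof of Theorem \ref{th:two}]
The function $\omega$ is regularly varying with index $\alpha>0$, so $\tau=\omega(r)$ satisfies \eqref{eq:tau}. We have
$$
K(\xi)/K(r)=\exp\big(\tau\varphi_r(|\xi|/r)\big),\qquad \varphi_r(u)=1-\omega(ru)/\omega(r).
$$
The monotone functions $\varphi_r$ converge to $1-u^\alpha$ uniformly on $[0,2]$, and their derivatives converge uniformly on $[1/2,2]$. As $\varphi_r(1)=0$, it follows that $|\varphi_r(u)-(1-u^\alpha)|\leq o(1)|1-u|$ on $[0,2]$.

Fix $0<\eps<\alpha/4$. Modify $1-u^\alpha$ so that it is linear near $0$ and on $[2,\infty)$, and then add $\pm\eps|1-u|$. This gives functions $\varphi_\pm$ that satisfy \eqref{eq:phi}, with $|b(\varphi_\pm)-b_\alpha|\leq C\eps$, and with $\varphi_-\leq\varphi_r\leq\varphi_+$ on $[0,2]$ for large $r$. Let $W^\pm$ be the corresponding model symbols. For $|\xi|\geq2r$ both $W^-$ and $K/K(r)$ are at most $e^{-c\tau}$. Thus
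$$
W^--e^{-c\tau}\leq K/K(r)\leq W^++e^{-c\tau}\quad\text{on }\R^d,
$$
and consequently
$$
N(1+e^{-c\tau};W^-)\leq N(K(r))\leq N(1-e^{-c\tau};W^+).
$$
Both phase space volumes $M(1\pm e^{-c\tau};W^\mp)$ equal $c_\Omega r^d+o(1)$. We apply Proposition \ref{prop:model} and let $\eps\to0$ to obtain \eqref{eq:two}.

Let $\kappa_0=b_\alpha|\partial\Omega|/(dc_\Omega)$. For fixed $\kappa$ and $r=r_n-\kappa\,\omega(r_n)$, formula \eqref{eq:two} gives
$$
N(K(r))=n+dc_\Omega\big(\kappa_0-\kappa+o(1)\big)r_n^{d-1}\omega(r_n).
$$
So for large $n$ we have $\lambda_n>K(r)$ if $\kappa<\kappa_0$, and $\lambda_n\leq K(r)$ if $\kappa>\kappa_0$. Finally, $\omega(r_n)-\omega(r)\sim\alpha\kappa\,\omega(r_n)^2/r_n$ for $\kappa>0$. This proves \eqref{eq:ratio}.
\end{proof}

For Theorem \ref{th:main} we need a simple estimate of Landau--Widom type (cf.\ \cite{LW}). A \emph{step weight} is a finite sum $V=\sum_jV_j\I_{\Omega_j}$, where $V_j>0$ and the $\Omega_j$ are the non-empty intersections of $\Omega$ with the open cubes of a grid.

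\begin{lemma}\label{lem:LW}
Let $V$ be a step weight and let $R\geq2$. Suppose that $S$ is radial, that $0\leq S\leq A$, and that $S$ is non-increasing in $|\xi|$ on an annulus $R_0\leq|\xi|\leq R$ and zero outside it. Then for $0<\eps<\mu$,
$$
M(\mu+\eps;S,V)-CR^{d-1}\log R\leq N(\mu;S,V)\leq M(\mu-\eps;S,V)+CR^{d-1}\log R,
$$
where $C$ depends only on $\eps$, $A$, $V$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $T=V^{1/2}S(D)V^{1/2}$ and $u_{j,\xi}=\I_{\Omega_j}e_\xi$. Then
$$
\Delta_j(\xi):=\|(T-V_jS(\xi))u_{j,\xi}\|^2\leq C\int|S(\xi+\zeta)-S(\xi)|^2\,|\widehat{\I_{\Omega_j}}(\zeta)|^2\,d\zeta .
$$
The total variation of $S$ is at most $CR^{d-1}$, so
$$
\int|S(\xi+\zeta)-S(\xi)|^2d\xi\leq CR^{d-1}\min(|\zeta|,R).
$$
The bound $\|\I_{\Omega_j}(\cdot+y)-\I_{\Omega_j}\|^2\leq C|y|$, averaged over $|y|\leq1/s$, gives $\int_{|\zeta|>s}|\widehat{\I_{\Omega_j}}|^2\leq C/s$. Hence $\int\Delta_j\leq CR^{d-1}\log R$.

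Let $\Pi$ be the spectral projection of $T$ for $(\mu,\infty)$. Then
$$
N(\mu;S,V)=(2\pi)^{-d}\sum_j\int\|\Pi u_{j,\xi}\|^2\,d\xi,\qquad \|u_{j,\xi}\|^2=|\Omega_j| .
$$
If $V_jS(\xi)\leq\mu-\eps$, then $\|\Pi u_{j,\xi}\|^2\leq\eps^{-2}\Delta_j(\xi)$. If $V_jS(\xi)>\mu+\eps$, then $\|(1-\Pi)u_{j,\xi}\|^2\leq\eps^{-2}\Delta_j(\xi)$. Both inequalities follow by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) $\Rightarrow$ (b):
Both $\lambda_n$ and $\Phi_n$ are monotone and homogeneous in $V$, so we may assume that $V$ is a step weight. Let $v_-$ and $v_+$ be its least and greatest values. It suffices to show that for $0<\eps<1/4$ and all small $\lambda$,
\begin{equation}\label{eq:goal}
M((1+2\eps)\lambda)\leq N(\lambda)\leq M((1-3\eps)\lambda).
\end{equation}

We draw two consequences from (a). First, $\omega((y+1)^2)-\omega(y^2)\to0$ as $y\to\infty$, and therefore
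\begin{equation}\label{eq:dom}
K(u)\leq CK(r)e^{\sqrt r-\sqrt u},\qquad 0\leq u\leq r.
\end{equation}
Second, let $r(\lambda)=\sup\{r:K(r)>\lambda\}$. For fixed $0<a<a'$ the ratio $K(r(a\lambda))/K(r(a'\lambda))$ equals $a/a'<1$. Hence $\big(r(a\lambda)-r(a'\lambda)\big)/\sqrt{r(a\lambda)}\to\infty$ as $\lambda\to0$. Looking only at the set where $V=v_+$, we conclude that
\begin{equation}\label{eq:slack}
r(a\lambda/v_+)^{d-1/2}=o\big(M(a\lambda)-M(a'\lambda)\big).
\end{equation}

For the lower bound in \eqref{eq:goal}, put $R=r((1+\eps)\lambda/v_+)$ and $S=\min(K/\lambda,2/v_-)\I_{B(0,R)}$. By Lemma \ref{lem:LW},
$$
N(\lambda)\geq N(1;S,V)\geq M((1+\eps)\lambda)-CR^{d-1}\log R .
$$
By \eqref{eq:slack}, the right-hand side is at least $M((1+2\eps)\lambda)$.

For the upper bound, put
$$
\beta=\frac{1-\eps}{v_+},\qquad S=(K/\lambda-\beta)_+,\qquad V'=\frac V{1-\beta V},\qquad R=r(\beta\lambda),\qquad R_0=r(\lambda/v_-).
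$$
Since $K/\lambda\leq\beta+S$ and $1/V'=1/V-\beta$, we have $N(\lambda)\leq N(1;S,V')$. Write $S=S_1+S_2$, where $S_1=S\I_{B(0,R_0)}$.

By \eqref{eq:dom}, $S_1(\xi)\leq Ce^{\sqrt{R_0}-\sqrt{|\xi|}}$, and $V'$ is bounded. We apply Theorem \ref{th:two} to the profile $e^{-\sqrt r}$ at the radius $(\sqrt{R_0}+C')^2$, with $C'$ a large constant. This gives
$$
N(\eps;S_1,V')\leq c_\Omega R_0^d+CR^{d-1/2}.
$$
The symbol $S_2$ is bounded by $1/v_-$ and supported in $R_0\leq|\xi|\leq R$. By Lemma \ref{lem:LW},
$$
N(1-\eps;S_2,V')\leq M(1-2\eps;S_2,V')+CR^{d-1}\log R .
$$
If $V'S_2>1-2\eps$, then $|\xi|\geq R_0$ and $VK/\lambda=VS+\beta V>1-2\eps$. If $|\xi|<R_0$, then $VK>\lambda$. Adding the two bounds by means of \eqref{eq:kyfan}, we get
$$
N(\lambda)\leq M((1-2\eps)\lambda)+CR^{d-1/2}.
$$
Now \eqref{eq:slack}, with $a=1-3\eps$ and $a'=1-2\eps$, completes the proof of \eqref{eq:goal}.

\medskip\noindent
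(b) $\Rightarrow$ (c): This is immediate, because $\Phi_n=K(r_n)$ when $V\equiv1$.

\medskip\noindent
(c) $\Rightarrow$ (a):
Suppose that $\omega$ is concave on $[r_0,\infty)$ and that (a) fails. We show that $\limsup\lambda_n/K(r_n)>1$ for every $\Omega$. The right derivative $\omega'$ decreases to a limit $p_0\geq0$.

Assume first that $p_0=0$. Since $\omega(r+\sqrt r)-\omega(r)\leq\sqrt r\,\omega'(r)$ and $r_{n+1}\sim r_n$, there is $c>0$ such that $\omega'(r_n)\geq c\,r_n^{-1/2}$ along a subsequence. Along it put $r=r_n$ and $\tau=r\omega'(r)$. Then $\tau\geq c\sqrt r$ and \eqref{eq:tau} holds. Let $W$ be the model symbol with $\varphi(u)=1-u$. By concavity and monotonicity of $\omega$,
$$
K\geq e^{-r_0\omega'(r)}K(r)\,W=(1-o(1))K(r)\,W\quad\text{on }\R^d.
$$
For $0<s\leq1$ we have
$$
M(e^s;W)=n(1-s/\tau)^d\geq n-dc_\Omega c^{-2}s\,r^{d-1}\tau .
$$
Fix $s$ so small that $dc_\Omega c^{-2}s<b_1|\partial\Omega|$. Proposition \ref{prop:model} gives $N(e^s;W)\geq n$ for large $n$. Hence $\lambda_n\geq(e^s-o(1))K(r_n)$ along the subsequence.

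Assume now that $p_0>0$. Then $K(u)\geq e^{-p_0r_0}K(r)e^{p_0(r-u)}$ for $u\leq r$. Fix $a>0$. For large $r$ we have $p_0(r-u)\geq a(\sqrt r-\sqrt u)$ for all $u\leq r$, and therefore
$$
K(\xi)\geq e^{-p_0r_0}K(r)\big(e^{a(\sqrt r-\sqrt{|\xi|})}-1\big),\qquad\xi\in\R^d .
$$
Taking $r=r_n$ and using Corollary \ref{cor:weibull} with $\alpha=1/2$, we obtain
$$
\liminf_{n\to\infty}\frac{\lambda_n}{K(r_n)}\geq e^{-p_0r_0}\Big(\exp\frac{a^2b_{1/2}|\partial\Omega|}{2dc_\Omega}-1\Big).
$$
As $a$ is arbitrary, $\lambda_n/K(r_n)\to\infty$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Direct applications}
We first extend \eqref{eq:widom64} to all dimensions and to all profiles of subexponential decay.

\begin{proposition}
Let $V\equiv1$ and let $K$ be a profile with $\log K(r)=o(r)$. Then for every $0<\eps<1$ and all large $n$,
$$
(1-\eps)K\big((1+\eps)r_n\big)\leq\lambda_n\leq(1+\eps)K\big((1-\eps)r_n\big).
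$$
\end{proposition}

\begin{proof}
For the lower bound, let $R=(1+\eps)r_n$. Then $K\geq K(R)\I_{B(0,R)}$, and Lemma \ref{lem:LW} gives $N(1-\eps;\I_{B(0,R)})\geq n$ for large $n$.

For the upper bound, put $R=(1-\eps)r_n$, $r=(1-\eps/2)r_n$ and
$$
\tau=\sqrt r+\frac2\eps\log\frac{K(0)}{\eps K(R)} .
$$
Then \eqref{eq:tau} holds, and the symbol $W(\xi)=\exp(\tau(1-|\xi|/r))$ satisfies $K\leq K(R)(1+\eps W)$. By Proposition \ref{prop:model}, $N(1;W)\sim c_\Omega r^d=(1-\eps/2)^dn$. Hence $\lambda_n(W)\leq1$ for large $n$.
\end{proof}

The next result concerns the effective dimension and the information gain for observations spread uniformly over $\Omega$.

\begin{proposition}
Let $V\equiv1$ and $K(r)=\exp(-r^\alpha)$ with $0<\alpha<1$, and put $p=1+(d-1)/\alpha$. Then, as $\lambda\to0$,
\begin{align*}
\tr\frac T{T+\lambda}&=\frac{|\Omega|}{(2\pi)^d}\int\frac{K}{K+\lambda}\,d\xi+\big(b_\alpha|\partial\Omega|+o(1)\big)\log^p\frac1\lambda,\\
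\log\det\Big(1+\frac T\lambda\Big)&=\frac{|\Omega|}{(2\pi)^d}\int\log\Big(1+\frac K\lambda\Big)d\xi+\Big(\frac{b_\alpha|\partial\Omega|}{p+1}+o(1)\Big)\log^{p+1}\frac1\lambda .
\end{align*}
\end{proposition}

\begin{proof}
The function $\mathcal R(t)=N(e^{-t})-M(e^{-t})$ is locally bounded and vanishes for $t\leq0$. By \eqref{eq:two}, $\mathcal R(t)\sim b_\alpha|\partial\Omega|\,t^p$ as $t\to\infty$. With $y=\log(1/\lambda)$, the two remainders in the statement are $\int\mathcal R(y-s)\Lambda'(s)\,ds$ and $\int\mathcal R(y-s)\Lambda(s)\,ds$. Their asymptotics follow by dominated convergence.
\end{proof}

\subsection{Examples}

\begin{example}
Let $K(r)=\exp(-r^\alpha)$ with $0<\alpha<1/2$, and let $V$ be a weight. The kernel of $K(D)$ is infinitely smooth, and $K$ is square-root insensitive. Put $\bar v=|\Omega|^{-1}\int_\Omega\log V$. As $y\to\infty$,
$$
M(e^{-y})=\frac{c_\Omega}{|\Omega|}\int_\Omega(y+\log V)^{d/\alpha}dx=c_\Omega\big(y+\bar v+o(1)\big)^{d/\alpha}.
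$$
Theorem \ref{th:main} therefore gives
$$
\lambda_n\sim\exp\Big(\frac1{|\Omega|}\int_\Omega\log V\,dx\Big)\exp\big(-(n/c_\Omega)^{\alpha/d}\big).
$$
\end{example}

\begin{example}
Let $\Omega=(0,1)$ and $V\equiv1$. Then $r_n=\pi n$, $|\partial\Omega|=2$ and
$$
b_\alpha=\frac1{\pi^2}\int_0^1\frac{1-u^\alpha}{1-u^2}\,du .
$$
For $\alpha=1/2$ the integral equals $\pi/4-\frac12\log2$. By Corollary \ref{cor:weibull}, the eigenvalues for the critical symbol $\exp(-\sqrt{|\xi|})$ satisfy
$$
\lambda_n\sim e^{1/4}\,2^{-1/(2\pi)}\,e^{-\sqrt{\pi n}} .
$$

The value $b_1=\pi^{-2}\log2$ can be compared with a known result. For the exponential symbol $e^{-a|\xi|}$, Widom \cite{W64} (see \cite[Section 3]{N}) proved that
$$
\lim_{\lambda\to0}\frac{N(\lambda)}{\log(1/\lambda)}=\frac{\mathbf K(\tanh(\pi/2a))}{\pi\,\mathbf K(\operatorname{sech}(\pi/2a))},
$$
where $\mathbf K$ is the complete elliptic integral of the first kind. As $a\to0$ this limit equals $1/(\pi a)+2\pi^{-2}\log2+o(1)$. The constant term is $b_1|\partial\Omega|$, in agreement with \eqref{eq:two}.
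\end{example}

\end{document}
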